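\documentclass[leqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{q}{}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\V}{\operatorname{\bf Var}}
\newcommand{\gxp}{\mathcal X_{n,p}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\smin}{min^{(2)}}

\begin{document}
\title[Fluctuations of the shortest tour]{Fluctuations of the shortest tour in randomly embedded random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place the vertices of $G_{n,p}$ at random in $[0,1]^d$, $d\geq2$, and give each edge its Euclidean length. We prove a central limit theorem for the length of the shortest Traveling Salesperson tour, for every $p=o(1)$ above the threshold for a tour to exist. We also show that the fluctuations have order exactly $n^{1/2}(np)^{-1/d}$ all the way from that threshold to $p=1$. This answers a question of Frieze and Pegden.
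\end{abstract}

\maketitle

\section{Introduction}
Beardwood, Halton and Hammersley \cite{BHH} proved that the length of the shortest tour through $n$ uniform random points of $[0,1]^d$ is asymptotic to a constant multiple of $n^{(d-1)/d}$. Frieze and Pegden \cite{FP} studied the same problem when each pair of points is available to the salesperson only with probability $p$, independently. Following them, we write $\gxp$ for the resulting randomly embedded copy of $G_{n,p}$, and $T(\gxp)$ for the least Euclidean length of a Hamilton cycle in it ($T=\infty$ if there is none). For $d\geq2$ and $p\geq K\log n/n$, with $K$ a large constant, they showed that a.a.s.\footnote{\emph{Asymptotically almost surely}: with probability tending to $1$ as $n\to\infty$.}
\begin{equation}\label{e.FP}
T(\gxp)=\Theta\left(n^{\frac{d-1}{d}}p^{-\frac1d}\right),
\end{equation}
and for constant $p$ they obtained an asymptotic formula. They conjectured an asymptotic formula for $p=n^{-\alpha}$. They also asked how concentrated $T(\gxp)$ is, singling out the case $p=o(1)$.

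This paper is about the last question. The case that has been studied most is $p=1$, $d=2$. There Rhee and Talagrand \cite{RT} proved a Gaussian tail bound, Rhee \cite{R} showed that the fluctuations have constant order, and Su \cite{Su} has recently shown that the variance converges. For independent edge weights, central limit theorems were obtained by Cao \cite{Cao} for a diluted matching problem and by Mordant \cite{Mo} for the assignment problem. These results do not cover $\gxp$ with $p<1$, where the lengths are dependent and a tour cannot be repaired by taking shortcuts.

Our first result gives the limit law. By the theorem of Koml\'os and Szemer\'edi \cite{KS}, a tour exists a.a.s.\ if and only if
\begin{equation}\label{e.ham}
np-\log n-\log\log n\to\infty.
\end{equation}
Let $m_{n,p}$ denote a median of $T(\gxp)$.

\begin{theorem}\label{t.clt}
For each $d\geq2$ there are constants $\sigma_d,\beta^*_d>0$ such that, for every $p=p(n)\to0$ satisfying \eqref{e.ham},
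\[
\frac{T(\gxp)-m_{n,p}}{n^{1/2}(np)^{-1/d}}\longrightarrow\mathcal N(0,\sigma_d^2)\qquad\text{in distribution,}
\]
and $m_{n,p}\sim\beta_d^*\,n^{(d-1)/d}p^{-1/d}$.
\end{theorem}

Here $p$ may tend to zero arbitrarily slowly, and the constants do not depend on the sequence $p(n)$. A formula for $\sigma_d$ is given in \eqref{e.sigma}. The statement about $m_{n,p}$ is a by-product of the proof. It sharpens \eqref{e.FP} and contains the conjectured formula for $p=n^{-\alpha}$.

When $p$ does not tend to zero we do not prove a limit law, but we still determine the order of the fluctuations.

\begin{theorem}\label{t.order}
Let $d\geq2$, and let $p=p(n)\leq1$ satisfy \eqref{e.ham}.
\begin{enumerate}[(a)]
\item For every $k\geq1$ there is $C=C(d,k)$ such that, uniformly in $\lambda>0$,
\[
\Pr\left(|T(\gxp)-m_{n,p}|\geq\lambda\,n^{1/2}(np)^{-1/d}\right)\leq C\lambda^{-k}+o(1).
\]
\item There is $c=c(d)>0$ such that, for large $n$ and every real $b$,
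\[
\Pr\left(|T(\gxp)-b|\geq c\,n^{1/2}(np)^{-1/d}\right)\geq c.
\]
\end{enumerate}
\end{theorem}

Both theorems come from studying the change in the optimum when one vertex is added, as in the martingale method of Kesten and Lee \cite{KL} and Penrose and Yukich \cite{PY}. In Sections \ref{s.long} and \ref{s.order} we bound all moments of this change, using the rotations of P\'osa \cite{Po}. In Section \ref{s.clt} we show that for $p\to0$ it is close to a local quantity. That quantity comes from the diluted cavity recursion which W\"astlund \cite{W} analyzed for independent weights; see also Salez \cite{Sa} for its matching analogue. We first show that the optimal tour follows the recursion at most vertices. This step combines a comparison of tours with 2-factors, as in Frieze \cite{F}, with the approach to asymptotic essential uniqueness of Aldous \cite{Al}.

That comparison has an error of $o(n)$ typical edge lengths, whereas the fluctuations are only $\sqrt n$ of them. We bridge the gap by moving a vertex. The gradient of the tour length in the position of a vertex depends only on which two edges the tour uses there. So, by integration, information about the edges of the tour becomes information about costs.

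\section{Traveling on missing edges}\label{s.setup}
From now on $d\geq2$ is fixed, $n$ is large and $np\geq\log n$. The positive constants $c,C$ may change from line to line. They may depend on $d$ and on other fixed parameters, but not on $n$ or $p$. Put
\[
L=(np)^{1/d},\qquad N=1/p,\qquad M=L\log^2n\leq L^{2d+1}.
\]
We rescale so that the vertices of $G=G_{n,p}$ have independent uniform positions $X_1,\dots,X_n$ in $\Lambda=[0,L]^d$. The points then have density $N$, and the neighbors of a vertex have density about $1$. We write $|xy|=\|X_x-X_y\|$.

A \emph{link} is any pair of vertices, and an \emph{edge} is a link belonging to $G$. The \emph{cost} of a link is $\kappa(xy)=|xy|$ if it is an edge, and $\kappa(xy)=M$ otherwise. In particular $\kappa(xy)\geq|xy|$. Hamilton paths and cycles may now use any links. Let $Z=Z(G)$ be the least cost of a Hamilton cycle. We will prove the following.

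\begin{theorem}\label{t.Z}
Suppose that $np\geq\log n$.
\begin{enumerate}[(a)]
\item For fixed $k\geq2$, $\E|Z-\E Z|^k\leq Cn^{k/2}$.
\item $\V Z\geq cn$.
\item If $p\to0$, then $\E Z/n\to\beta_d^*$, $\V Z/n\to\sigma_d^2$, and $(Z-\E Z)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma_d^2)$.
\end{enumerate}
\end{theorem}

Let $H$ be the first optimal cycle in some fixed ordering of the oriented Hamilton cycles, and let $y^-,y^+$ be the predecessor and successor of $y$ on $H$. The difference between the lengths of two distinct edge sets is a nonconstant analytic function on the connected set of configurations of distinct points. So almost surely all optimal cycles have the same edges, and the edge set of $H$ does not depend on the labeling of the vertices. We will sometimes apply our lemmas to $G-v$, keeping $L,p,M$. The loss of a vertex does not affect their proofs.

Let $\Pi_{xy}$ be the least cost of a Hamilton path from $x$ to $y$. The \emph{gain} of the link $xy$ is
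\begin{equation}\label{e.gain}
\gamma_{xy}=Z(G-xy)-Z(G+xy)=\bigl(Z(G-xy)-\Pi_{xy}-|xy|\bigr)_+\in[0,M].
\end{equation}
It does not depend on whether $xy$ is an edge, and an edge of positive gain lies on $H$. Thus, for $k\geq0$,
\begin{equation}\label{e.count}
p\E\sum_{xy:\,\gamma_{xy}>0}(1+|xy|)^k\leq\E\sum_{e\in H}(1+\kappa(e))^k.
\end{equation}

Let $P=(x,\dots,z,z',\dots,y)$ be a Hamilton path with $z'\neq y$, and suppose that $yz$ is an edge. The \emph{rotation} at $z$ produces the path $(x,\dots,z,y,\dots,z')$, whose \emph{free end} is $z'$. When the deleted link $zz'$ costs at least its length, the triangle inequality shows that the cost of the path plus the distance between its ends increases by at most
\begin{equation}\label{e.rot}
|yz|+|zx|-|xy|\leq2|yz|.
\end{equation}

\begin{lemma}\label{l.nopen}
If \eqref{e.ham} holds, then a.a.s.\ every link of $H$ is an edge, and so $Z=L\cdot T(\gxp)$.
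\end{lemma}
\begin{proof}
As in \cite{BFF}, we treat vertices of low degree separately. Call a vertex \emph{small} if its degree is less than $np/100$, and \emph{large} otherwise. For some constant $c_0>0$, a.a.s.:
\begin{enumerate}[(A)]
\item The minimum degree is at least $2$. This follows from \eqref{e.ham}.
\item No two small vertices are within graph distance $4$. Indeed, the expected number of such pairs is at most $4n(np)^4e^{-1.8np}=o(1)$.
\item Every set $S$ of at most $c_0n$ large vertices has at least $10|S|$ neighbors outside $S$. Otherwise $S$ and its neighbors form a set of $w\leq11c_0n$ vertices spanning at least $wnp/2200$ edges. The expected number of such sets is at most $\sum_w\bigl[(en/w)(1100ew/n)^{np/2200}\bigr]^w=o(1)$.
\end{enumerate}
Assume these properties, and suppose that $H$ contains a non-edge. Deleting it leaves a Hamilton path of cost $Z-M$, and no Hamilton path can cost less. Each rotation adds at most $\sqrt dL$. Therefore no sequence of $O(\log n)$ rotations ever deletes a non-edge.

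Fix one end. If the free end is small, one rotation makes it large, by (A) and (B). Call the current path $P_0$. Let $S_i$ be the set of free ends reachable from $P_0$ by at most $i$ rotations, each of which produces a large end. Suppose that $z\notin S_i$ is a neighbor of $S_i$ and is not next to a vertex of $S_i$ on $P_0$. Each deleted link contains a member of $S_i$, so both $P_0$-links at $z$ survive in all these paths. A rotation at $z$ thus produces an end next to $z$ on $P_0$. While $|S_i|\leq c_0n$, this gives at least $(10-2)|S_i|/2$ ends, by (C). All are within graph distance $2$ of $S_i$, so at most $|S_i|$ are small, by (B). Hence $|S_{i+1}|\geq3|S_i|$.

We reach $c_0n$ ends in $O(\log n)$ rotations. Fix each of them in turn and rotate the other end. This gives $c_0^2n^2/2$ pairs $xy$ with $\Pi_{xy}+|xy|\leq Z-M+O(L\log n)<Z$, all of which have positive gain. By \eqref{e.count} with $k=0$ and Markov's inequality, this has probability $O(1/np)$.
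\end{proof}

\begin{proof}[Proof of Theorems \ref{t.clt} and \ref{t.order}, given Theorem \ref{t.Z}]
By Lemma \ref{l.nopen} we may replace $L\cdot T(\gxp)$ by $Z$. Part (a) gives $Lm_{n,p}=\E Z+O(\sqrt n)$, and then Theorem \ref{t.order}(a). Parts (a) and (b) give $\E(Z-b)^2\geq cn$ and $\E(Z-b)^4\leq C(\E(Z-b)^2)^2$ for all $b$, so Theorem \ref{t.order}(b) follows from the Paley--Zygmund inequality. When $p\to0$, part (c) gives $Lm_{n,p}=\E Z+o(\sqrt n)$, and then Theorem \ref{t.clt}.
\end{proof}

\section{Traveling far in one step}\label{s.long}
Our aim here is Corollary \ref{c.len}, which bounds all moments of the cost of a typical link of $H$. Links that are short compared with a power of $N$ are treated in Section \ref{s.trunc}, and longer ones in Section \ref{s.vlong}. For $1\leq s\leq M$, let $\kappa_s=\min(\kappa,s)$, and define $Z_s,H_s$ from these costs. Thus $Z_M=Z$ and $H_M=H$.

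\subsection{Two tools}
Given $s$ and a vertex $x$, let $G^x$ be $G$ with those edges at $x$ removed that are not on $H_s$. Removing edges that are not on $H_s$ changes neither $H_s$ nor $Z_s$. The first lemma is in the spirit of the coloring argument of Fenner and Frieze \cite{FF}.

\begin{lemma}\label{l.thin}
Condition on the embedding, and let $B\not\ni x$ be a set of vertices determined by $G^x$. Then
\[
\Pr(|B|\geq b\text{ and $x$ has no neighbor in }B)\leq4e^{-pb/2}.
\]
\end{lemma}
\begin{proof}
Obtain $G'$ from $G$ by deleting each edge at $x$ with probability $1/2$, and let $B'$ be the set computed from $G'$. Given $G$, with probability at least $1/4$ no edge of $H_s$ is deleted, and then $B'=B$. Given $G'$, the non-edges of $G'$ at $x$ belong to $G$ independently, with probability at least $p/2$. So the probability that $|B'|\geq b$ and $x$ has no $G$-neighbor in $B'$ is at most $e^{-pb/2}$.
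\end{proof}

Let $B_x$ be the set of $y$ for which some Hamilton path $P$ from $x$ to $y$ satisfies $\kappa_s(P)+|xy|<Z_s$, with costs computed in $G^x$. By optimality, $x$ has no neighbor in $B_x$. So, given the embedding,
\begin{equation}\label{e.boost}
\Pr(|B_x|\geq b)\leq4e^{-pb/2}.
\end{equation}
The second lemma will be used to make $B_x$ large.

\begin{lemma}\label{l.rot}
Fix an integer $k\geq1$, let $h=k+2$, and let $\omega$ be sufficiently large. Fix a vertex $x$, a set $U$ of at most $\omega^kN$ vertices, and for each $y\in U$ a set $R(y)$ of at least $\omega N$ vertices. Call the rotation at $z$ of a path from $x$ to $y$ \emph{allowed} if $y\in U$ and $z\in R(y)\setminus\{x\}$. With probability at least $1-e^{-c\omega}$ the following holds.

Let $\cP$ be any family of Hamilton paths from $x$ with at least $\omega^{-k}N$ distinct free ends, and let $F$ be a set of links of maximum degree $2$. Suppose that in every sequence of at most $h$ allowed rotations of a path $P\in\cP$, the free end stays in $U$ and all deleted links of $P$ belong to $F$. Then these sequences reach at least $\omega N/40$ distinct free ends.
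\end{lemma}
\begin{proof}
For $S\subseteq U$ with $|S|\leq N$, let $\Gamma(S)$ be the set of $z\notin S$ having a neighbor $y\in S$ with $z\in R(y)$. A vertex $z\notin S$ that lies in $j$ of these sets $R(y)$ belongs to $\Gamma(S)$ with probability at least $pj/2$, since $pj\leq1$. These events are independent, and $\E|\Gamma(S)|\geq(\omega-1)|S|/2\geq\omega|S|/4$. By the Chernoff bound, $|\Gamma(S)|\geq\omega|S|/8$ for all $S$ with $\omega^{-k}N\leq|S|\leq N$, except with probability
\[
\sum_{j\geq\omega^{-k}N}\binom{|U|}je^{-\omega j/32}\leq\sum_{j\geq1}\bigl(e\omega^{2k}e^{-\omega/32}\bigr)^j\leq e^{-c\omega}.
\]
Suppose that such a set $S$ consists of ends reached in at most $i<h$ rotations, and fix one sequence for each $y\in S$. Discard from $\Gamma(S)$ the vertex $x$, the predecessor of each $y$ on its path, and the vertices of the edges added in these sequences. A rotation at any remaining $z$ deletes a link of $F$. So $i+1$ rotations reach at least $(\omega/8-2h-2)|S|/2\geq\omega|S|/20$ ends. Within $k+1$ rounds we have $\lfloor N\rfloor$ ends, and one more round gives $\omega\lfloor N\rfloor/20\geq\omega N/40$.
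\end{proof}

\subsection{Truncating the costs}\label{s.trunc}
\begin{lemma}\label{l.trunc}
For fixed $k$ and $1\leq t\leq M$, we have $\E(Z-Z_t)\leq Cn(t^{-k}+\sqrt p)$.
\end{lemma}
\begin{proof}
Let $k\geq2$ be an integer, $h=k+2$, and $s_0\leq s\leq L$ for a large constant $s_0$. Call a link of $H_s$ a \emph{gap} if its $\kappa_s$-cost is $s$, and let $K(s)$ be the number of gaps. Removing the gaps, if there are any, leaves $K(s)$ \emph{segments}, made of edges shorter than $s$. A \emph{tip} is a vertex incident with a gap. Call a tip $x$ \emph{crowded} if at least $1+s^{-k}N$ other tips lie within distance $s/4$ of it.

Suppose that $x$ is crowded. At least $s^{-k}N$ of those tips $y$ are not on the segment of $x$. For each of them, join the segments into a Hamilton path from $x$ to $y$, and charge $s$ for each joining link. The total charge is $Z_s-s$, and it is an upper bound for the $\kappa_s$-cost in $G^x$. Let $\cP$ consist of these paths, and let $F$ be the union of the segments. Let $U$ be the set of vertices within $2hs$ of $x$, and $R(y)$ the set of those within $r=s/(4h)$ of $y$. The Chernoff bound, applied to $O(1)$ cubes of diameter between $r/2$ and $r$, shows that with probability $1-Ce^{-cs^d}$ these sets have the sizes required in Lemma \ref{l.rot}, with $\omega=cs^d$.

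No sequence of at most $h$ allowed rotations deletes a joining link. Otherwise we would get a path of cost at most $Z_s-2s+hr$, and closing it would give a cycle of cost less than $Z_s$. So each rotation moves the free end by at most $r+s$, and the hypotheses of Lemma \ref{l.rot} hold. By \eqref{e.rot}, the charge plus the distance between the ends never exceeds $Z_s-s+s/4+2hr<Z_s$. Thus every end reached lies in $B_x$. Lemma \ref{l.rot} and \eqref{e.boost} now show that a given vertex is a crowded tip with probability at most $Ce^{-cs^d}$.

A cube of diameter $s/4$ contains at most $2+s^{-k}N$ tips that are not crowded. Since there are at least $K(s)$ tips,
\[
\E K(s)\leq Cn(s^{-k}+ps^{-d}).
\]
Now $Z_{s'}\leq Z_s+(s'-s)K(s)$ for $s'\geq s$. So for $s_0\leq t\leq L$,
\[
\E(Z-Z_t)\leq\sum_{j\geq0:\,2^jt\leq L}2^jt\E K(2^jt)+M\E K(L)\leq Cn(t^{1-k}+p)+CM(nL^{-k}+1).
\]
As $k$ is arbitrary, $M\leq L^{2d+1}$ and $M\leq n\sqrt p$, this proves the lemma in that range. The range $L<t\leq M$ follows from $Z_t\geq Z_L$, and the range $t<s_0$ from $Z_{s_0}\leq s_0n$.
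\end{proof}

\subsection{Very long links}\label{s.vlong}
If the directed links $zz^+$ and $ww^+$ make an angle of at most $\pi/3$, then the difference of their displacement vectors is no longer than the longer of the two. Hence
\begin{equation}\label{e.par}
|zw|+|z^+w^+|\leq2|zw|+\max(|zz^+|,|ww^+|).
\end{equation}

\begin{lemma}\label{l.vlong}
Fix $A$. If $t\geq1$, $t^A\geq N$ and $a\in\Lambda$, then with probability at least $1-Ce^{-t^c}$ every link of $H$ with an end within distance $t^2$ of $a$ costs less than $t$.
\end{lemma}
\begin{proof}
Let $\cB_t$ be the event that the conclusion fails. We may assume that $t$ is large. We may also assume that $t\leq\sqrt dL$, since $\cB_t$ is empty for $t>M$, it implies $\cB_{\sqrt dL}$ for $t>\sqrt dL$, and $M\leq L^{2d+1}$. Let $U$ be the set of vertices within $4t^2$ of $a$. By considering the largest $2^jt\leq\sqrt dL$ for which $\cB_{2^jt}$ occurs, and summing over $j$, we see that it suffices to bound the probability that $\cB_t$ occurs and
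\begin{equation}\label{e.star}
\text{all links of $H$ that meet $U$ have length at most $2t$.}
\end{equation}
The expected number of pairs in $U$ is at most $t^C$. So a statement that holds q.s.\footnote{In this proof, \emph{quite surely} (q.s.) means with probability $1-O(e^{-t^c})$.} given the positions of one or two named vertices of $U$ holds q.s.\ for all choices of them. Put $\rho=t^{1/200}$ and $\ell=t^{1/50}$, and let $r$ stand for either $\rho$ or $t^{1/3}$.

\smallskip\noindent\textbf{Step 1.} Q.s.\ there are no $x,y$ within $3t^2$ of $a$ joined by a Hamilton path $P$, all of whose links meeting $U$ have length at most $2t$, whose cost in $G^x$ satisfies
\begin{equation}\label{e.cheap}
\kappa(P)+\max\bigl(|xy|+r^{-1/2},\,r^2\bigr)\leq Z.
\end{equation}

To see this, fix $x$. For $w\in U$ let $R(w)$ consist of the $z$ with $|wz|\leq r$ which, in case $|xw|\geq2r$, also satisfy $|wz|+|zx|\leq|xw|+4/r$. In that case $R(w)$ includes all vertices within distance $1$ of the part of the segment $wx$ lying between $r/4$ and $r/2$ from $w$. So in both cases the relevant region of $\Lambda$ has volume at least $cr$, and q.s.\ $|R(w)|\geq crN$ for all $x,w\in U$.

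Apply Lemma \ref{l.rot} with $\omega=cr$, $\cP=\{P\}$, $F=P$, and $k$ large in terms of $A$. The free end moves by $O(t)$ in all, so it stays in $U$. While it is at distance at least $2r$ from $x$, the increases in \eqref{e.rot} total at most $4h/r<r^{-1/2}$. If it comes within $2r$ of $x$, then at that time the cost plus the distance between the ends is at most $Z-r^2+(h+2)r$, and later increases total at most $2hr$. So all the ends reached lie in $B_x$. This makes $|B_x|\geq crN$, which q.s.\ fails by \eqref{e.boost}.

\smallskip\noindent\textbf{Step 2.} Call $z\notin\{y^-,y,y^+\}$ \emph{useful for $y$} if $|yz|\leq2t$ and, for one of the two values of $r$,
\[
|yz|+\max\bigl(|y^+z^+|+r^{-1/2},\,r^2\bigr)\leq\kappa(yy^+)+\kappa(zz^+).
\]
Q.s., if \eqref{e.star} holds, then for every $y$ within $2t^2$ of $a$ the link $yy^+$ is an edge and at most $\rho N$ vertices are useful for $y$.

Indeed, take $x=y^+$. If $yy^+$ is not an edge, then $H-yy^+$ satisfies \eqref{e.cheap}. If $y$ has a useful neighbor $z$, then the rotation of $H-yy^+$ at $z$ satisfies \eqref{e.cheap}. Step 1 excludes both. The set of useful vertices is determined by $G^y$ and the embedding, so Lemma \ref{l.thin} gives the bound on its size.

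\smallskip\noindent\textbf{Step 3.} Let $y,y'\in U$ with $t\leq|yy'|\leq2t$. Let $u$ be the unit vector from $X_{y'}$ to $X_y$, and let $W$ be the set of vertices within $\rho$ of their midpoint. The set
\[
\cC=\bigl\{\zeta\in\mathbb R^d:\ \|\zeta\|\leq\ell,\ \ \|\zeta\|-|\langle\zeta,u\rangle|\leq2t^{-1/6}\bigr\}
\]
has volume at most $C\ell(\ell t^{-1/6})^{(d-1)/2}\leq\ell^{-d}$. Call an edge \emph{aligned} if its displacement vector lies in $\cC$. Q.s., for all such $y,y'$, we have $|W|\geq c\rho^dN$, and at most $4\rho N$ vertices of $W$ meet aligned edges.

The Chernoff bound gives the first claim. It also shows that q.s.\ at most $C\ell^dN$ vertices lie within $2\ell$ of the midpoint. If the second claim fails, then by 2-coloring a spanning forest of the aligned edges we find a set $S\subseteq W$ of size $j=\lceil\rho N\rceil$, each of whose members has an aligned edge leaving $S$. Fix $S$ and the positions of the other vertices. The members of $S$ then have this property independently, each with probability at most $C\ell^dN\cdot p\,\ell^{-d}L^{-d}=CN/n$. Finally, $\binom nj(CN/n)^j\leq(C/\rho)^j$.

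\smallskip\noindent\textbf{Step 4.} Suppose that $\cB_t$, \eqref{e.star} and the conclusions of Steps 2 and 3 all hold. Then there is an edge $yy^+$ with length in $[t,2t]$ and with $y$ within $t^2+2t$ of $a$. Take $y'=y^+$. If $z\in W$ and $\zeta=X_{z^+}-X_z$ has length at most $\ell$, then
\[
|yz|+|y^+z^+|=|yy^+|+\langle\zeta,u\rangle+O(\ell^2/t).
\]
So either $zz^+$ is an aligned edge, or $z$ is useful for $y$ with $r=t^{1/3}$. Hence all but $5\rho N$ vertices $z\in W$ have $|zz^+|>\ell$. Among these we can find $c\rho^2N$ for which the links $zz^+$ make pairwise angles at most $\pi/3$. By \eqref{e.par}, each of them is useful for each of the others, with $r=\rho$. This contradicts Step 2.
\end{proof}

\begin{corollary}\label{c.len}
For fixed $k$, $\E\sum_{e\in H}\kappa(e)^k\leq Cn$.
\end{corollary}
\begin{proof}
It suffices to show, for every $k$, that the expected number of links of cost at least $2t$ is at most $Cnt^{-k}$. This number is at most $(Z-Z_t)/t$, so Lemma \ref{l.trunc} gives the bound when $N\geq t^{2k}$. Otherwise cover $\Lambda$ by $O(L^d)$ unit cubes. By Lemma \ref{l.vlong} and the Cauchy--Schwarz inequality, each contributes at most $CNe^{-t^c/2}$.
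\end{proof}

\section{The order of the fluctuations}\label{s.order}
\subsection{The cost of an edge and of a vertex}
If we move one vertex and keep the graph $G$ fixed, then $Z$ is a 2-Lipschitz function of its position. Note also that, since $np=L^d$, we have $np\E Y=\E\int_\Lambda Y\,dX_y$ for any $Y\geq0$.

\begin{lemma}\label{l.gain}
For fixed $k$, $np\E\bigl[(1+|xy|+\gamma_{xy})^k;\ \gamma_{xy}>0\bigr]\leq C$.
\end{lemma}
\begin{proof}
Without the term $\gamma_{xy}$ this follows from \eqref{e.count} and Corollary \ref{c.len}. Now fix everything except $X_y$. Then $\gamma_{xy}$ is a 4-Lipschitz function on $\Lambda$. Let $g\leq L^{2d+1}$ be its maximum, and let $A$ be the set where it is positive, with volume $|A|$. If $g\geq1$, then $|A|\geq c\min(g,L)^d\geq cg^{1/3}$. For any measurable $A$ and $j\geq0$, comparison with a ball gives
\begin{equation}\label{e.vol}
|A|^{1+j}\leq C\int_A|xy|^{jd}\,dX_y.
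\end{equation}
Therefore $\int_A\gamma_{xy}^k\,dX_y\leq C(|A|+|A|^{1+3k})\leq C\int_A(1+|xy|)^{3kd}\,dX_y$, and we take expectations.
\end{proof}

Let $D_v=Z(G)-Z(G-v)$. We write $G_0=G-v$, and use a superscript $0$ for gains and path costs in $G_0$. For a set $U$ of vertices, $\deg_U(v)$ is the number of neighbors of $v$ in $U$.

\begin{lemma}\label{l.vertex}
For fixed $k$, $\E|D_v|^k\leq C$.
\end{lemma}
\begin{proof}
We show that $\Pr(|D_v|>t)=O(t^{-k})$ for every $k$. We may assume that $t$ is large and, since $|D_v|\leq2M$, that $t\leq2M$.

Let $z,z'$ be next to $v$ on $H$. Then $Z(G_0+zz')\leq Z(G)$, so $-D_v\leq\gamma^0_{zz'}\leq M$. By Corollary \ref{c.len}, Lemma \ref{l.gain} and the independence of $X_v$ from $G_0$,
\[
\Pr(-D_v>t)\leq Ct^{-k}+n^2p^2\Pr\bigl(|vz|\leq t,\ \gamma^0_{zz'}>t\bigr)\leq Ct^{d-k},
\]
where $z,z'$ are now two fixed vertices.

For the upper tail, let $r=\min(t/4,L)\geq t^c$, and let $U$ be the set of vertices of $G_0$ within $r$ of $v$. Except with probability $Ce^{-cr^d}$, at least $2N$ vertices of $G_0$ lie within $r/2$ of $v$. By Corollary \ref{c.len} and Markov's inequality, except with probability $Cr^{d-k}$, at most $N$ of them have an outgoing link in $H(G_0)$ that costs more than $r/2$. So we may restrict to the event $\cE$ that $H(G_0)$ has at least $N$ edges inside $U$.

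Put $Y_{zz'}(G)=Z(G)-Z(G+vz+vz')$. Suppose that $D_v>t$ and that $zz'$ is one of those edges. Inserting $v$ between $z$ and $z'$ gives a cycle of cost at most $Z(G_0)+2r$ which avoids $zz'$. So $Y_{zz'}>t/2$ both in $G$ and in $G-zz'$. The event that this inequality holds in both states of $zz'$ is independent of the actual state. Hence
\[
N\Pr(D_v>t,\ \cE)\leq p\sum_{z\neq z'}\Pr\bigl(z,z'\in U,\ Y_{zz'}>t/2\bigr).
\]
Since $Y_{zz'}\leq\gamma_{vz'}(G)+\gamma_{vz}(G+vz')$, we obtain
\begin{equation}\label{e.sb}
\Pr(D_v>t,\ \cE)\leq p\sum_z\E\bigl[p|U|+\deg_U(v);\ z\in U,\ \gamma_{vz}>t/4\bigr]\leq Cr^{3d/2}t^{-k}.
\end{equation}
\textbf{Explanation of \eqref{e.sb}:} For any $Y\geq0$ we have $p\E Y(G+vz')=\E[Y(G);vz'\in G]$, and summing over $z'\in U$ produces the factor $\deg_U(v)$. The last step uses the Cauchy--Schwarz inequality, Lemma \ref{l.gain}, and $\E[p|U|(p|U|+\deg_U(v))^2]\leq Cr^{3d}$.

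Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.Z}(a)]
Let $\cF_v$ be generated by $X_1,\dots,X_v$ and the edges among $1,\dots,v$. The variable $Z(G-v)$ has the same conditional expectation given $\cF_v$ as given $\cF_{v-1}$. So $Z-\E Z=\sum_v\xi_v$, with martingale differences
\begin{equation}\label{e.mart}
\xi_v=\E(D_v\mid\cF_v)-\E(D_v\mid\cF_{v-1}).
\end{equation}
By Burkholder's inequality and Lemma \ref{l.vertex}, $\|Z-\E Z\|_k^2\leq C\sum_v\|\xi_v\|_k^2\leq Cn$.
\end{proof}

\subsection{Bounding the variance from below}
\begin{proof}[Proof of Theorem \ref{t.Z}(b), given part (c)]
If $\V Z/n\to0$ along some sequence, then along a subsequence either $p\to0$, which part (c) excludes, or $p\geq p_0$ for a constant $p_0>0$. So assume that $p\geq p_0$, and let constants depend on $p_0$. We find a statistic of the embedding that is correlated with $Z$.

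Let $m$ be a large constant. Choose a smooth probability density $\chi\leq(Cm)^m$, compactly supported in $((0,1)^d)^m$, on whose support the $m$ points are at least $cm^{-1/d}$ apart. Here $c,C$ do not depend on $m$. Let $w(x)=-\operatorname{div}(\chi(x)x)$ for $x\in\mathbb R^{dm}$. For each of the $\lfloor L\rfloor^d$ lattice cubes $Q=q+(0,1)^d$ in $\Lambda$, put
\[
W_Q=\sum w(X_{v_1}-q,\dots,X_{v_m}-q),
\]
summed over all $(n)_m$ ordered tuples of distinct vertices. The $W_Q$ have mean zero and variance bounded in terms of $m$. They are uncorrelated, since tuples contributing to different cubes are disjoint. By the Cauchy--Schwarz inequality applied to $\sum_QW_Q$, it is enough to show that $\E(ZW_Q)\geq1/2$.

Let $\Pr_\chi$ be the law under which $(X_1-q,\dots,X_m-q)$ has density $\chi$ and everything else is unchanged. Integration by parts gives
\[
\E(ZW_Q)=(n)_mL^{-dm}\E_\chi Y,\qquad Y=\sum_{i\leq m}\langle\nabla_{X_i}Z,\,X_i-q\rangle,
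\]
and $(n)_mL^{-dm}\geq1/2$. An edge of $H$ inside $[m]$ contributes its length to $Y$, an edge with one end in $[m]$ contributes at least $-\sqrt d$, and a non-edge contributes nothing. In particular $Y\geq-2\sqrt d\,m$.

Let $\cE$ be the event that a link of $H$ with an end in $Q$ costs at least $t$. If $n_Q$ is the number of vertices in $Q$, then by symmetry
\[
\Pr_\chi(\cE)\leq2(Cm)^m\E[n_Q^m;\cE]\leq(Cm)^{2m}\Pr(\cE)^{1/2}.
\]
By Lemma \ref{l.vlong}, this is at most $m^{-2}$ when $t$ is a suitable fixed power of $m$. Off $\cE$, all links of $H$ at $[m]$ are edges.

Let $J$ be the number of $i\leq m$ with $i^+>m$, and suppose that $\cE$ fails and $J>m^{1/3}$. Except with probability $m^{-2}$, at most $m^{1/3}/2$ vertices outside $[m]$ lie within $4\sqrt d$ of $q$. In that case $j=\lceil cm^{1/3}\rceil$ of these links $ii^+$ have length in $[3\sqrt d,t]$ and make pairwise angles at most $\pi/3$. By \eqref{e.par} and the optimality of $H$, for no two of them, $ii^+$ and $ll^+$, are both $il$ and $i^+l^+$ edges. The expected number of such configurations is at most $(Cmt^d)^j(1-p_0^2)^{\binom j2}\leq m^{-2}$.

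So, with $\Pr_\chi$-probability at least $1-3m^{-2}$,
\[
Y\geq(m-m^{1/3})\,cm^{-1/d}-2\sqrt d\,m^{1/3}.
\]
Hence $\E_\chi Y\geq1$ for large $m$.
\end{proof}

\section{The limit law}\label{s.clt}
In this section $p\to0$, and we prove Theorem \ref{t.Z}(c). There is a large parameter $\theta$, on which the constants $c,C$ do not depend. We use $o(1)$ for limits as $n\to\infty$ with $\theta$ fixed. We write $o^*(1)$ for a quantity $\eps_{n,\theta}$ with $\lim_{\theta\to\infty}\limsup_{n\to\infty}|\eps_{n,\theta}|=0$.

\subsection{A recursion on a tree}
Let $\nu$ be the volume of the unit ball. Let $\cT$ be the rooted tree in which, independently for each vertex, the lengths of the edges to its children form a Poisson process with mean $\nu r^d$ on $[0,r]$. Write $\smin$ for the second smallest element, and consider the recursion
\begin{equation}\label{e.rec}
f(u)=\theta\wedge\smin_{w\text{ child of }u}\bigl(|uw|-f(w)\bigr),\qquad f(u)\in[-\theta,\theta].
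\end{equation}
We call $|uw|-f(w)$ the \emph{offer} of $w$ to $u$. Edges longer than $2\theta$ have no effect on \eqref{e.rec}; call the others \emph{short}. The next lemma is essentially due to W\"astlund \cite{W}. We give a proof, since we need part of it later.

\begin{lemma}\label{l.tree}
Almost surely \eqref{e.rec} has a unique solution. Moreover, there is a finite random $h$ such that running the recursion from arbitrary values in $[-\theta,\theta]$ at depth $h$ always gives the same value at the root.
\end{lemma}
\begin{proof}
Let $f_h^+(u)$ and $f_h^-(u)$ be the largest and smallest values obtainable at $u$ by starting $h$ levels below it. They converge monotonically to limits $f^+\geq f^-$, which satisfy $f^\pm(u)=\theta\wedge\smin_w(|uw|-f^\mp(w))$. The numbers $|uw|-f^\pm(w)$ form a Poisson process whose mean on $(-\infty,x]$ is $\Phi^\pm(x)=\nu\E(x+f^\pm)_+^d$. So $\Phi^\mp(f^\pm)$ is distributed as $\Gamma\wedge\Phi^\mp(\theta)$, where $\Gamma$ is the second point of a rate one Poisson process. But $\E\Phi^-(f^+)=\E\Phi^+(f^-)$, by the symmetry of $(x+y)_+^d$. Hence $\Phi^-(\theta)=\Phi^+(\theta)$, which forces $f^+=f^-$ almost surely. We drop the signs.

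Let $u_0$ be the root. While $f(u_i)<\theta$, let $u_{i+1}$ be the child making the second smallest offer to $u_i$. Given $f(u_0),\dots,f(u_i)$, with $f(u_i)=x<\theta$, the subtree at $u_{i+1}$ has the law of $\cT$ biased by $(x+f)_+^{d-1}$. Independently of it, the offers to $u_i$ above $x$ form a Poisson process of intensity $\Phi'$. As the bias depends only on $f(u_{i+1})$, we have:
\begin{equation}\label{e.chain}
\parbox{0.85\linewidth}{Given all the values $f(u_i)$, the offers to $u_i$ above $f(u_i)$, for the $i$ with $f(u_i)<\theta$, form independent Poisson processes of intensity $\Phi'$.}
\end{equation}
The bias is increasing in $f$, so each step has conditional probability at least $\Pr(f=\theta)>0$ of being the last. Thus the sequence is finite.

Almost surely the offers to a vertex are distinct and differ from $\theta$, and only finitely many come along short edges. Since $f_h^\pm\to f$, the last vertex of the sequence has $f_h^\pm=\theta$ for large $h$. For the same reason, for large $h$ the second smallest offer to $u_i$ comes from $u_{i+1}$ whatever the starting values are. Working back to the root proves the lemma.
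\end{proof}

Let $a_1\leq a_2\leq\cdots$ be the offers to the root, each replaced by $\theta$ if it exceeds $\theta$. Thus $a_2$ is the value $f$ at the root. We need some estimates that are uniform in $\theta$.

\begin{lemma}\label{l.unif}
\begin{enumerate}[(a)]
\item $\Pr(|a_j|>x)\leq Ce^{-x}$ for $j\leq4$ and $x\geq0$.
\item For each $K>0$ there are $c_K,C_K>0$ such that, for $\theta>K+1$, we have $\Pr(f>K)\geq c_K$, $\Phi'\geq c_K$ on $[-K,\infty)$, and $\Phi'\leq C_K$ on $(-\infty,K]$.
\item $\lim_{\eta\to0}\limsup_{\theta\to\infty}\Pr(a_4=\theta\text{ or }a_{j+1}-a_j<\eta\text{ for some }j\leq3)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi(\lambda)=(1+\lambda)e^{-\lambda}$. Then $\Pr(f>x)\leq\psi(\Phi(x))$, with equality for $x<\theta$. Define $b$ by $\Phi(b)=1$, so that $\Pr(f\geq b\wedge\theta)\geq\psi(1)>1/2$. We claim that $b\geq-C$. If $b<0$, then $\Phi(|b|+r)\geq\nu r^d/2$ for $r\geq0$, and so
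\[
1=\nu d\int_0^\infty r^{d-1}\Pr(f>|b|+r)\,dr\leq\nu d\int_0^\infty r^{d-1}\sqrt{\Pr(f>|b|)\,\psi(\nu r^d/2)}\,dr.
\]
Thus $\Pr(f>|b|)\geq c$. This gives $\Phi(|b|)\geq c|b|^d$, and then $\psi(c|b|^d)\geq c$, proving the claim.

It follows that $\Phi(x)\geq\frac\nu2(x-C)_+^d$, which bounds the upper tails in (a). These in turn give $\Phi(-x)\leq Ce^{-x}$, which bounds the lower tails. They also bound $\Phi(x)$ and the increasing function $\Phi'(x)=\nu d\E(x+f)_+^{d-1}$ from above, in terms of $x$ alone. So $\Pr(f>K+1)=\psi(\Phi(K+1))\geq c_K$, and $\Phi'(-K)\geq\nu d\Pr(f>K+1)$. This proves (b). Part (c) follows from (a) and the upper bound on $\Phi'$.
\end{proof}

We now return to $G$. The \emph{$h$-ball} of a vertex is the graph of short edges, with their lengths, on the vertices that can be reached from it by at most $h$ short edges.

\begin{lemma}\label{l.local}
Fix $\theta$, $h$ and a bounded number of distinct vertices. Their $h$-balls can be coupled with the $h$-balls of the roots of independent copies of $\cT$ so that, with probability $1-o(1)$, they are disjoint and agree with those copies. This holds uniformly given the positions of these vertices, provided they are at distance at least $\sqrt L$ from the boundary of $\Lambda$.

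The same is true, with $L$ and $p$ unchanged, if the vertex set consists of boundedly many classes of sizes $(\alpha_i+o(1))n$, and in the tree the children of class $i$ form independent Poisson processes with means $\alpha_i\nu r^d$.
\end{lemma}
\begin{proof}
Explore the balls breadth first, revealing at each step the undiscovered vertices joined to the current vertex by short edges, and their positions. After boundedly many steps the undiscovered vertices are independent. Each is conditioned on an event that has probability $1-O(p)$ whatever its position is. So each is joined to the current vertex by an edge with length in $[r,r+dr]\subseteq[0,2\theta]$ with probability $(1+O(p))\nu d\,r^{d-1}dr/n$. The Poisson approximation of the binomial distribution gives the coupling for one step. Each unexamined link between discovered vertices is an edge with probability $p=o(1)$. Since the balls in the trees are finite, the lemma follows.
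\end{proof}

For a vertex $u$ of a graph $G'$ with edge lengths, define $f_{G'}(u)$ as follows. If some $h$-ball of $u$ is a tree on which \eqref{e.rec} gives the same value at $u$ from all values at depth $h$, take that value. Otherwise take $\theta$. For an edge $uw$ of $G$, the offer of $w$ to $u$ is
\[
a_u(w)=|uw|-f_{G-u}(w).
\]
Since $X_u$ is independent of $G-u$, the offers to $u$ are almost surely distinct and differ from $\theta$. Let $a_j(u)$ be the $j$th smallest if there is one and it is below $\theta$, and in that case call the vertex making it the \emph{$j$th choice} of $u$. Otherwise let $a_j(u)=\theta$.

By Lemma \ref{l.tree}, each value $f_{\cT-u}(w)$ in the tree is determined by a finite ball, and these values satisfy the recursion. So by Lemma \ref{l.local}, the joint law of the values within a bounded number of short edges of given vertices of $G$ converges in total variation to the corresponding law in the trees. In particular, call $u$ \emph{sound} if for every short edge $uw$ we have
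\[
f_{G-w}(u)=\theta\wedge\smin_{w'\neq w}a_u(w'),
\]
and the same with $u$ and $w$ exchanged. Then a given vertex is sound with probability $1-o(1)$.

\subsection{The tour near a typical vertex}
Let $\cM$ be the set of edges whose ends are each among the first two choices of the other. Let $u$ be sound and $uw$ a short edge. Then $w$ is among the first two choices of $u$ exactly when $|uw|<f_{G-u}(w)+f_{G-w}(u)$. This condition is symmetric, so it is equivalent to $uw\in\cM$. Moreover $f_{G-u}(w)=a_3(w)$ if $uw\in\cM$, and $f_{G-u}(w)=a_2(w)$ otherwise, and likewise for $f_{G-w}(u)$.

Put $\pi_u=(a_2(u)+a_3(u))/2$ and $\bar\kappa(uw)=\kappa_{2\theta}(uw)-\pi_u-\pi_w$. For sound $u$ we obtain
\begin{equation}\label{e.red}
2\bar\kappa(uw)=\begin{cases}
-[a_2(u)-a_u(w)]-[a_2(w)-a_w(u)]&\text{if }uw\in\cM,\\
[a_u(w)-a_3(u)]+[a_w(u)-a_3(w)]&\text{for other short edges,}\\
2[\theta-\pi_u]+2[\theta-\pi_w]&\text{for all other links,}
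\end{cases}
\end{equation}
where every square bracket is nonnegative.

\begin{lemma}\label{l.mean}
We have $\E\sum_{e\in H\triangle\cM}|\bar\kappa(e)|=o^*(1)\,n$. Also, $\E Z/n$ converges to a constant $\beta_d^*>0$ depending only on $d$.
\end{lemma}
\begin{proof}
Let
\begin{align*}
S&=\sum_{e\in\cM}\kappa(e)+\theta\sum_u(2-\deg_\cM u)\\
&=2\sum_u\pi_u+\sum_{e\in\cM}\bar\kappa(e)+\sum_u(\theta-\pi_u)(2-\deg_\cM u).
\end{align*}
A sound vertex with $\deg_\cM u<2$ has $\pi_u=\theta$, so the last sum has expectation $o(n)$. On the other hand $Z\geq2\sum_u\pi_u+\sum_{e\in H}\bar\kappa(e)$. The signs in \eqref{e.red} and the bound $|\bar\kappa|\leq4\theta$ give
\[
0\leq\E\sum_{e\in H\triangle\cM}|\bar\kappa(e)|\leq\E Z-\E S+o(n).
\]
The components of $\cM$ are paths and cycles, and by Lemma \ref{l.local} the expected number of cycles is $o(n)$. Opening the cycles and joining the paths shows that $\E Z_{2\theta}\leq\E S+o(n)$. By Lemma \ref{l.trunc}, $\E Z-\E S\leq Cn/\theta+o(n)$, which proves the first claim.

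By local convergence, $\E S/n$ tends to a number $\beta(\theta)$ defined by the tree. All limit points of $\E Z/n$ lie in $[\beta(\theta),\beta(\theta)+C/\theta]$ for every $\theta$, so $\E Z/n\to\beta_d^*=\lim_\theta\beta(\theta)$. The limit is positive, because a vertex has no neighbor within distance $1$ with probability bounded away from zero.
\end{proof}

Call a vertex \emph{faithful} if its two links in $H$ go to its first two choices.

\begin{lemma}\label{l.faith}
A given vertex is faithful with probability $1-o^*(1)$.
\end{lemma}
\begin{proof}
Call $u$ \emph{regular} if it is sound, $a_3(u)<\theta$, and $H$ joins it to its first choice and to either its second or its third choice. In the last case call it \emph{deviant}. Suppose that $u$ is sound, $a_4(u)<\theta$, and $a_2(u)-a_1(u)$ and $a_4(u)-a_3(u)$ are at least $\eta$. If $u$ is not regular, then by \eqref{e.red} some link of $H\triangle\cM$ at $u$ has $|\bar\kappa|\geq\eta/2$. So by Lemmas \ref{l.unif}(c) and \ref{l.mean}, a vertex is regular with probability $1-o^*(1)$. It remains to count the deviant vertices.

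Fix $k,K,\eta$. Start from a deviant vertex $u_0$. Let $u_{i+1}$ be the second choice of $u_i$ for even $i$, and its third choice for odd $i$. If $u_i$ is deviant, then $u_iu_{i+1}\in H\triangle\cM$. If in addition $u_{i+1}$ is regular, then it too is deviant, and the step is \emph{mutual}: each of the two vertices has the same rank among the choices of the other. For either parity of $i$ we then have
\[
|u_iu_{i+1}|=a_2(u_i)+a_3(u_{i+1})=a_3(u_i)+a_2(u_{i+1}),
\]
so the step preserves $a_3-a_2$. Every deviant $u_0$ falls under one of the following cases.

\smallskip\noindent\textbf{Case 1:} The sequence meets a vertex that is not regular within $2k$ steps. As $H\cup\cM$ has maximum degree at most $4$, each such vertex accounts for at most $5^{2k}$ choices of $u_0$.

\smallskip\noindent\textbf{Case 2:} $a_3(u_0)-a_2(u_0)<\eta$.

\smallskip\noindent\textbf{Case 3:} The first $2k$ steps are mutual, and more than half of $u_2,u_4,\dots,u_{2k}$ have $a_2<-K$. Mutual steps can be reversed, so each map $u_0\mapsto u_i$ is injective. The number of such $u_0$ is therefore at most twice the number of vertices with $a_2<-K$.

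\smallskip\noindent\textbf{Case 4:} The first $2k$ steps are mutual, $a_3-a_2\geq\eta$ all along them, and at least half of $u_2,u_4,\dots,u_{2k}$ have $a_2\geq-K$. This event does not involve $H$, and its probability converges to that of the same event at the root of $\cT$. There $(u_i)$ is the sequence in \eqref{e.chain}. For even $i\geq2$ the parent of $u_i$ is its third choice. So $f(u_i)=a_2(u_i)$, and no child makes an offer in $(f(u_i),f(u_i)+\eta)$. By \eqref{e.chain} and Lemma \ref{l.unif}(b), the probability is at most $e^{-c_K\eta k/2}$.

\smallskip
Thus a given vertex is deviant with probability at most
\[
5^{2k}o^*(1)+\Pr(a_3-a_2<\eta)+Ce^{-K}+e^{-c_K\eta k/2}+o(1).
\]
Choose $K$ large, $\eta$ small, and then $k$ large.
\end{proof}

\subsection{Moving a vertex}
We can now identify the cost of a vertex. Put $\phi_v=a_1(v)+a_2(v)$.

\begin{lemma}\label{l.move}
$\E(D_v-\phi_v)^2=o^*(1)$.
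\end{lemma}
\begin{proof}
Let $\Psi(G)=D_v-\phi_v$, and write $f_0=f_{G_0}$, where $G_0=G-v$. By Lemmas \ref{l.vertex} and \ref{l.unif}(a), $\E\Psi^4\leq C+o(1)$. So it suffices to show that $\Pr(|\Psi|>3\eps)=o^*(1)$ for each $\eps\in(0,1)$.

Fix everything except $X_v$. The values $f_0(z)$ do not depend on $X_v$. So each of $D_v$ and $\phi_v$ is a minimum of finitely many functions of $X_v$, each a constant plus at most two distances $|vz|$. Almost everywhere, the gradient of such a minimum is that of any function attaining it. When $v$ is faithful, the same two distances appear in both minima. Hence $\|\nabla\Psi\|\leq4$ and, by Lemma \ref{l.faith},
\begin{equation}\label{e.grad}
\E\|\nabla\Psi\|^2=o^*(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: changing an edge at $v$.} For $z\neq v$ let
\[
g_z=\Psi(G-vz)-\Psi(G+vz)=\gamma_{vz}-\tilde\gamma_{vz},\qquad\tilde\gamma_{vz}=\bigl(a_2'+f_0(z)-|vz|\bigr)_+,
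\]
where $a_2'$ is the value of $a_2(v)$ in $G-vz$. We claim that
\begin{equation}\label{e.edge}
np\E(|g_z|\wedge1)=o^*(1).
\end{equation}
Let $A\subseteq\Lambda$ be the set of positions of $v$ at which $\gamma_{vz}$ or $\tilde\gamma_{vz}$ is positive. Then
\begin{equation}\label{e.A}
\E\int_A(1+|vz|)^d\,dX_v\leq C+o(1).
\end{equation}
For $\gamma_{vz}$ this is Lemma \ref{l.gain}. For $\tilde\gamma_{vz}$, note that it does not depend on whether $vz$ is an edge, and that for an edge it is positive exactly when $z$ is one of the first two choices of $v$. So its contribution is asymptotically the expected sum of $(1+|vz|)^d$ over those choices. This converges to $\nu d\int_0^\infty r^{d-1}(1+r)^d\Pr(f+f'>r)\,dr$, with $f'$ an independent copy of $f$, and Lemma \ref{l.unif}(a) bounds the integral.

Off $A$, the function $g_z$ vanishes, and so does its gradient almost everywhere. Let $U$ be the set of other vertices within distance $R$ of $v$. We use \eqref{e.A} for $|vz|>R$, and argue as in \eqref{e.sb} for $|vz|\leq R$. With \eqref{e.grad} and the Cauchy--Schwarz inequality, this gives
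\[
np\E\|\nabla g_z\|\leq\frac{C+o(1)}R+C\E\bigl[\|\nabla\Psi\|\,(p|U|+\deg_U(v))\bigr]\leq\frac CR+R^do^*(1).
\]
As $R$ is arbitrary, $\E\int_\Lambda\|\nabla g_z\|\,dX_v=o^*(1)$.

The Sobolev--Poincar\'e inequality states that a Lipschitz function $g$ vanishing on at least half of a cube satisfies $\|g\|_{d/(d-1)}\leq C\|\nabla g\|_1$, with $C$ independent of the size of the cube. For fixed $K$ and $|A|\leq K$, H\"older's inequality then gives $\int|g_z|\leq CK^{1/d}\int\|\nabla g_z\|$. When $|A|>K$ we use $\int(|g_z|\wedge1)\leq|A|^2/K$ instead. By \eqref{e.vol} and \eqref{e.A}, $\E|A|^2\leq C+o(1)$. So the left side of \eqref{e.edge} is at most $K^{1/d}o^*(1)+C/K$, and \eqref{e.edge} follows.

\smallskip\noindent\textbf{Step 2: two edges that make $\Psi$ small.} Now let $U$ be the set of other vertices within distance $1$ of $v$. Call an ordered pair of distinct vertices $z,z'\in U$ \emph{good} if, with $G'=G+vz+vz'$,
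\begin{enumerate}[(i)]
\item $|\Psi(G)-\Psi(G+vz')|\leq\eps$ and $|\Psi(G+vz')-\Psi(G')|\leq\eps$;
\item $v$ is faithful in $G'$;
\item $zz'$ is not an edge, and $\gamma^0_{zz'}$ is within $\eps$ of $(f_0(z)+f_0(z')-|zz'|)_+$.
\end{enumerate}
The expected number of pairs that are not good is $o^*(1)N^2$. Indeed, as in \eqref{e.sb}, $p^2$ times the expected number failing (i) is at most
\[
np\E\bigl[p|U|+\deg_U(v);\ z\in U,\ |g_z|>\eps\bigr],
\]
and $p^2$ times the expected number failing (ii) is at most $\E[\deg_U(v)^2;\,v\text{ is not faithful}]$. Both are $o^*(1)$, by the Cauchy--Schwarz inequality, \eqref{e.edge} and Lemma \ref{l.faith}. Condition (iii) concerns only $G_0$. Integrating over $X_v$ bounds the corresponding quantity by $Cnp\Pr(|zz'|\leq2\text{ and (iii) fails})$. Given $|zz'|\leq2$, Lemma \ref{l.local} with the two vertices $z,z'$ shows that with probability $1-o(1)$ the link $zz'$ is not an edge, the value of $a_2(z)$ in $G_0$ is $f_0(z)$, and $f_{G_0-z}(z')=f_0(z')$. So \eqref{e.edge}, applied to the link $zz'$ of $G_0$, shows that this too is $o^*(1)$.

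Fix $K\geq1$. By Lemma \ref{l.local} with one and two vertices, Lemma \ref{l.unif}(b) and Chebyshev's inequality, with probability $1-o(1)$ at least $c'_KN$ vertices $z\in U$ have $f_0(z)>K+1$. Here $c'_K>0$ does not depend on $\theta$, and we have used $N\to\infty$. So, with probability $1-Ce^{-K}-o^*(1)$, we have $a_1(v)\geq-K$ and there is a good pair with $f_0(z),f_0(z')>K+1$.

For such a pair, the offers of $z$ and $z'$ to $v$ in $G'$ are below $-K$, so they are its first two choices. Hence
\[
\phi_v(G')=|vz|+|vz'|-f_0(z)-f_0(z').
\]
By (iii), $\gamma^0_{zz'}\geq2K-\eps>0$. So (ii) and \eqref{e.gain} give
\[
D_v(G')=|vz|+|vz'|+\Pi^0_{zz'}-Z(G_0)=|vz|+|vz'|-|zz'|-\gamma^0_{zz'}.
\]
By (iii) again, $|\Psi(G')|\leq\eps$, and by (i), $|\Psi(G)|\leq3\eps$. Since $K$ is arbitrary, we are done.
\end{proof}

\subsection{The asymptotic variance}
Let $\phi^\theta=a_1+a_2$ at the root of $\cT$. Applying Lemma \ref{l.move} with two values of $\theta$, and passing to the tree by Lemma \ref{l.local}, we see that $\phi^\theta$ is Cauchy in mean square as $\theta\to\infty$. Let $\phi$ be its limit. Give the non-root vertices of $\cT$ independent uniform marks in $[0,1]$. Let $\cT_s$ be the component of the root after the vertices with marks above $s$ are removed. We define
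\begin{equation}\label{e.sigma}
\sigma_d^2=\int_0^1\V\bigl(\E(\phi\mid\cT_s)\bigr)\,ds.
\end{equation}
By Lemma \ref{l.unif}, the pair $(a_1,a_2)$ is tight, and on any fixed compact set it has a density that is bounded uniformly in large $\theta$. So $\phi$ is not constant. Since $\E(\phi\mid\cT_s)\to\phi$ in mean square as $s\uparrow1$, we have $\sigma_d>0$.

\begin{proof}[Proof of Theorem \ref{t.Z}(c)]
The mean was found in Lemma \ref{l.mean}. Let $V_\theta(s)=\V(\E(\phi^\theta\mid\cT_s))$ and $\bar\phi_v=\phi_v-\E\phi^\theta$, so that $|\bar\phi_v|\leq4\theta$. Fix $0<s<s'<1$, and let $v=\lceil sn\rceil$, $w=\lceil s'n\rceil$.

Take two copies $G^1,G^2$ of the embedded graph that share the data in $\cF_v$ and are conditionally independent given it. Regard their later vertices as distinct. They are then induced subgraphs of a single embedded random graph with three classes of vertices, to which Lemma \ref{l.local} applies. In the limit, the two trees at $v$ share $\cT_s$ and are conditionally independent given it. Hence
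\[
\E\bigl[\E(\bar\phi_v\mid\cF_v)^2\bigr]=\E\bigl[\bar\phi_v(G^1)\bar\phi_v(G^2)\bigr]\to V_\theta(s).
\]
If the copies share only $\cF_{v-1}$, then the two versions of $v$ are distinct vertices, and their trees are independent in the limit. So $\E[\E(\bar\phi_v\mid\cF_{v-1})^2]\to0$. Finally, take two copies sharing $\cF_v$ with $G$ and two sharing $\cF_w$ with $G$. The trees at $v$ and at $w$ are again independent in the limit, so
\[
\E\bigl[\E(\bar\phi_v\mid\cF_v)^2\,\E(\bar\phi_w\mid\cF_w)^2\bigr]\to V_\theta(s)V_\theta(s').
\]

Define $\tilde\xi_v$ by \eqref{e.mart} with $\phi_v$ in place of $D_v$. These three limits and bounded convergence show that $\frac1n\sum_v\tilde\xi_v^2\to\int_0^1V_\theta(s)\,ds$ in mean square. By Lemma \ref{l.move}, $\E(\xi_v-\tilde\xi_v)^2=o^*(1)$ uniformly in $v$. Letting $\theta\to\infty$, we conclude that
\[
\E\left|\frac1n\sum_v\xi_v^2-\sigma_d^2\right|\to0.
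\]
In particular $\V Z/n\to\sigma_d^2$. By Lemma \ref{l.vertex}, $\E\max_v\xi_v^2/n\leq(\sum_v\E\xi_v^4)^{1/2}/n\to0$.

McLeish's theorem \cite{McL} states that the row sums of a martingale difference array converge in distribution to $\mathcal N(0,\sigma^2)$ if the largest term in a row is bounded in mean square and tends to zero in probability, and the sum of the squares tends to $\sigma^2$ in probability. Applying it to $(\xi_v/\sqrt n)$ completes the proof.
\end{proof}

\section{Further questions}
The assumption $p\to0$ in Theorem \ref{t.clt} is what makes neighborhoods look like trees. Without it we have only Theorem \ref{t.order}.
\begin{q}
For which constant $p$ and which $d$ is $T(\gxp)$ asymptotically normal?
\end{q}

Our tail bounds are polynomial of every order, while those of \cite{RT} are Gaussian.
\begin{q}
Conditional on the existence of a tour, up to what size of $\lambda=\lambda(n,p)$ is the probability in Theorem \ref{t.order}(a) at most $Ce^{-c\lambda^2}$?
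\end{q}

Finally, we have found the centering in Theorem \ref{t.clt} only to first order.
\begin{q}
What is the second term in the expansion of $m_{n,p}$?
\end{q}

\end{document}
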